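# Beyond Seymour's second neighbourhood theorem: larger radii and more Seymour vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dara, Francis, Jacob and Narayanan proved Seymour's second neighbourhood conjecture for tournaments missing a matching and a star. They also conjectured that every sink-free oriented graph has two Seymour vertices. In 2026 Seymour's conjecture was proved and the two-vertex statement was announced. We extend both.

* Every digraph of girth at least $2k-1$ has a vertex $v$ with at least $k\,d^+(v)$ vertices at distance between $1$ and $k$. Seymour's conjecture is the case $k=2$.
* Every oriented graph with minimum out-degree $\delta\ge1$ and girth $g$ has at least $\min\{\delta+1,\max(2,\lceil g/4\rceil)\}$ Seymour vertices. This is best possible for $g>4\delta$, and always within a factor $4$ of best possible.

As an application, every $n$-vertex digraph with all in- and out-degrees at least $n/4$ has a directed cycle of length at most $4$. This is the girth-five case of the Behzad–Chartrand–Wall conjecture.

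## 1. Introduction

Digraphs are finite and nonempty, with no loops or parallel arcs. The *girth* is the length of a shortest directed cycle, or $\infty$ if there is none. An *oriented graph* is a digraph of girth at least $3$.

We write $N^+(v)$ for the out-neighbourhood of $v$, and $\delta^+,\delta^-$ for the minimum out- and in-degree. Let $d_j(v)$ be the number of vertices at directed distance exactly $j$ from $v$. A *Seymour vertex* is a vertex with $d_2(v)\ge d_1(v)$.

For a vertex set $X$, let $N^j[X]$ be the set of vertices at distance at most $j$ from $X$. Thus $N^0[X]=X$. Put $N[X]=N^1[X]$. A subscript indicates the digraph when necessary.

### Previous results

Seymour conjectured that every oriented graph has a Seymour vertex. Fisher [5] proved this for tournaments. Havet and Thomassé [6] showed that a sink-free tournament has two Seymour vertices.

The main theorem of Dara, Francis, Jacob and Narayanan [4] states that if $G$ is a sink-free oriented graph and $G-z$ is a tournament missing a matching, then some vertex is a Seymour vertex of both $G$ and $G-z$. They conjectured that every sink-free oriented graph has two Seymour vertices.

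The strongest general results that I know of are from 2026.

* OpenAI [8] proved Seymour's conjecture. As recorded there, it follows that an $n$-vertex oriented graph with $\delta^+,\delta^-\ge n/3$ has a directed triangle.
* Bourneuf, Charbit, Coulomb and Thomassé [2] gave a short proof. They also state, without giving the proof, that similar arguments yield two Seymour vertices in every sink-free oriented graph.

### New results

The first theorem extends the second neighbourhood theorem to every radius.

**Theorem A.** *Let $k\ge2$ and let $G$ be a digraph of girth at least $2k-1$. Then some vertex $v$ satisfies*
$$d_1(v)+d_2(v)+\dots+d_k(v)\ \ge\ k\,d_1(v). \tag{1}$$
*More strongly, for every set $Y$ of at most one vertex there is a vertex $v$ such that*
$$|N^{k-1}[S]\setminus Y|\ \ge\ k|S|\qquad\text{for all } S\subseteq N^+(v). \tag{2}$$

Since the girth exceeds $k$, the set $N^{k-1}[N^+(v)]$ consists exactly of the vertices at distance $1,\dots,k$ from $v$. So (2) implies (1). For Cayley digraphs, (1) is a classical consequence of Kemperman's theorem [7].

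The second theorem removes the hypothesis on missing edges from the main theorem of [4]. When the girth is larger, it also replaces the vertex $z$ by a set.

**Theorem B.** *Let $G$ be an oriented graph of girth $g$.*

(i) *Let $t\ge1$, and suppose that $t=1$ or $g>4t$. Let $Z$ be a set of $t$ vertices, each of out-degree at least $t$. Then some vertex $v\notin Z$ is a Seymour vertex of $G-Z'$ for every $Z'\subseteq Z$.*

(ii) *If $\delta^+\ge1$, then the number of Seymour vertices of $G$ is at least*
$$\min\bigl\{\delta^++1,\ \max(2,\lceil g/4\rceil)\bigr\}.$$

For every $\delta^+\ge1$ and $g\ge3$ there are examples with only $\min\{\delta^++1,g\}$ Seymour vertices. There are also tournaments with arbitrarily large $\delta^+$ and only two Seymour vertices. So a degree hypothesis alone cannot give more than two. These examples are in Section 7.

Behzad, Chartrand and Wall [1] conjectured in 1970 that an $r$-regular digraph of girth $g$ has at least $(g-1)r+1$ vertices. This is the regular case of the Caccetta–Häggkvist conjecture [3]; see [10] for a survey. The case $g=4$ follows from [8]. We obtain the case $g=5$.

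**Corollary C.** *A digraph of girth at least $5$ has at least $3\delta^++\delta^-+1$ vertices. In particular, every $n$-vertex digraph with $\delta^+,\delta^-\ge n/4$ has a directed cycle of length at most $4$.*

The cases $k=2$ and $t=1$ are essentially the results of [8] and [2]. To my knowledge, Theorem A is new for every $k\ge3$, Theorem B(i) is new for every $t\ge2$, and Corollary C is new. The same holds for Theorem B(ii) whenever its bound exceeds two.

### Method and credit

We use two existing ideas. One is the arc-deletion argument of Seacrest [9], in the form given in [8, Lemma 2.2]. Section 2 extends it to any radius and to a set of ignored vertices. The other is the residual inequality of [2], stated in Section 3. Its proof is reproduced in the appendix, so the only outside result needed is Hall's theorem.

The new step is to apply the residual inequality to powers of a minimal counterexample. For Theorem A, we optimise over the first $k-1$ powers simultaneously and finish with a discrete minimum principle. For Theorem B, we use one high power, over which a gain of one per step outweighs the effect of the ignored vertices.

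## 2. Minimal counterexamples

Call a vertex $v$ *$(k,Y)$-good* if it satisfies (2).

**Lemma 1.** *Let $k\ge2$, let $G$ be a digraph, and let $Y\subseteq V(G)$. Suppose that $G$ has no $(k,Y)$-good vertex. Then $G$ has a strongly connected subdigraph $D$ with at least two vertices such that, with neighbourhoods taken in $D$,*
$$|N^k[X]|+(k-1)|X|-k\,|N[X]|\ \le\ \bigl|Y\cap(N^k[X]\setminus X)\bigr|-1 \tag{3}$$
*for every nonempty proper subset $X$ of $V(D)$.*

*Proof.* For a subdigraph $D$ and $v\in V(D)$, put $L_D(v)=N_D^{k-1}[N_D^+(v)]$. Call $D$ *deficient* if
$$|L_D(v)\setminus Y|\le k\,|N_D^+(v)|-1\qquad\text{for all }v\in V(D).$$
A deficient subdigraph exists: for each $v$, choose a set $S_v\subseteq N_G^+(v)$ violating (2), and keep only the arcs from $v$ to $S_v$.

Choose a deficient $D$ with the fewest vertices plus arcs. It has no sink, so it has at least two vertices. A strong component of $D$ with no outgoing arc is also deficient, so $D$ is strongly connected. From now on, neighbourhoods without a subscript are in $D$.

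Fix a nonempty proper set $X\subset V(D)$, and put $E=N[X]\setminus X$. By strong connectivity, $E\ne\emptyset$. For $S\subseteq E$ define
$$h(S)=|N^{k-1}[S]\setminus(X\cup Y)|.$$
We claim that for every $S\subsetneq E$ there is a nonempty $Q\subseteq E\setminus S$ with
$$h(S\cup Q)-h(S)\le k|Q|-1. \tag{4}$$

Obtain $D'$ from $D$ by deleting all arcs from $X$ to $E\setminus S$. At least one arc is deleted, so $D'$ is not deficient. Hence some vertex $v$ satisfies
$$|L_{D'}(v)\setminus Y|\ge k\,|N_{D'}^+(v)|.$$
Since $L_{D'}(v)\subseteq L_D(v)$ and $D$ is deficient, $v$ has lost an out-neighbour. Thus $v\in X$, and the set $Q=N_D^+(v)\cap(E\setminus S)$ of lost out-neighbours is nonempty.

Every arc of $D'$ leaving $X$ ends in $S$. Therefore $L_{D'}(v)\subseteq X\cup N^{k-1}[S]$. Consider the set
$$C=N^{k-1}[Q]\setminus\bigl(X\cup Y\cup N^{k-1}[S]\bigr).$$
It has size $h(S\cup Q)-h(S)$, is contained in $L_D(v)\setminus Y$, and is disjoint from $L_{D'}(v)$. So
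$$|C|\le |L_D(v)\setminus Y|-|L_{D'}(v)\setminus Y|\le k|N_D^+(v)|-1-k|N_{D'}^+(v)|=k|Q|-1.$$
This proves (4).

Start from $S=\emptyset$ and apply (4) repeatedly until $S=E$. There is at least one step, so $h(E)\le k|E|-1$. Since $N^{k-1}[E]\setminus X=N^k[X]\setminus X$, this says
$$|N^k[X]|-|X|-|Y\cap(N^k[X]\setminus X)|\le k\bigl(|N[X]|-|X|\bigr)-1,$$
which is (3). ∎

## 3. The residual inequality for powers

A family $H=(H_v)_{v\in V}$ of subsets of $V$ is *antisymmetric* if $u\in H_v$ and $v\in H_u$ together imply $u=v$. Inclusion between families means inclusion at every index.

Let $F$ be an oriented graph on $V$. For any family $H$, put
$$\Phi_F(H)=\sum_{v\in V}\bigl(|N_F[H_v]|-|H_v|\bigr).$$
An *extension* of $F$ is an antisymmetric family $H$ with $N_F[v]\subseteq H_v$ for all $v$. It is *saturated* if $\Phi_F(H')\ge\Phi_F(H)$ for every extension $H'\supseteq H$. Its *residual* is the family $R$ given by
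$$R_v=\bigcap_{u\,:\ v\in N_F[u]}H_u .$$

**Theorem 2** (Bourneuf, Charbit, Coulomb and Thomassé [2, Section 1 and Theorem 1]). *Let $H$ be an extension of an oriented graph $F$, with residual $R$.*

(a) *The family $(N_F[R_v])_{v\in V}$ is an extension of $F$.*

(b) *If $H$ is saturated, then $\Phi_F(R)\le\Phi_F(H)$.*

Now let $m\ge1$, and let $D$ be a strongly connected digraph with at least two vertices and girth greater than $2m$. An *$m$-frame* is an antisymmetric family $H$ on $V(D)$ with $N_D^m[v]\subseteq H_v$ for all $v$. By the girth assumption, $(N_D^m[v])_v$ is an $m$-frame.

Every set in an $m$-frame is a proper subset of $V(D)$. Indeed, $v$ has an in-neighbour $u$, and $v\in H_u$ forces $u\notin H_v$.

For any family $H$ and any $i\ge1$, put
$$\Phi_i(H)=\sum_{v\in V(D)}\bigl(|N_D^i[H_v]|-|H_v|\bigr).$$

**Lemma 3.** *Let $1\le i\le m$, and let $H$ minimise $\Phi_i$ among all $m$-frames. Then there is a family $R$ such that*

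* *$v\in R_v$ for all $v$;*
* *$(N_D^i[R_v])_v$ is an $m$-frame;*
* *$\Phi_i(R)\le\Phi_i(H)$.*

*Proof.* Let $F$ have an arc $u\to v$ whenever the distance from $u$ to $v$ in $D$ is between $1$ and $i$. Then $F$ is oriented, $N_F[X]=N_D^i[X]$ for all $X$, and $\Phi_F=\Phi_i$.

The family $H$ is an extension of $F$. Every extension containing $H$ is an $m$-frame, so $H$ is saturated. Let $R$ be its residual. By Theorem 2, the family $(N_D^i[R_v])_v$ is antisymmetric and $\Phi_i(R)\le\Phi_i(H)$.

If $v\in N_D^i[u]$, then $N_D^{m-i}[v]\subseteq N_D^m[u]\subseteq H_u$. Hence $N_D^{m-i}[v]\subseteq R_v$. This gives both $v\in R_v$ and $N_D^m[v]\subseteq N_D^i[R_v]$. ∎

The class of $m$-frames does not depend on $i$. This is what allows us to compare different powers.

## 4. Proof of Theorem A

Suppose that $|Y|\le1$ and that $G$ has no $(k,Y)$-good vertex. Take $D$ from Lemma 1, and work in $D$. Put $m=k-1$, so that the girth of $D$ exceeds $2m$. Define
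$$\lambda=\min\Bigl\{\frac{\Phi_j(H)}{j}\ :\ 1\le j\le m,\ \ H\text{ an $m$-frame}\Bigr\}.$$
Let the pair $(i,H)$ attain this minimum. Then $H$ minimises $\Phi_i$ among $m$-frames. Take $R$ from Lemma 3, and let $K$ be the $m$-frame with $K_v=N^i[R_v]$.

For integers $\ell$ with $-i\le\ell\le m$, put
$$s(\ell)=\sum_{v\in V(D)}|N^{i+\ell}[R_v]|,\qquad f(\ell)=s(\ell)-s(0)-\lambda\ell .$$

**Boundary values.** Clearly $f(0)=0$. By Lemma 3,
$$f(-i)=\lambda i-\Phi_i(R)=\Phi_i(H)-\Phi_i(R)\ge0. \tag{5}$$
Since $K$ is an $m$-frame, the definition of $\lambda$ gives
$$f(\ell)=\Phi_\ell(K)-\lambda\ell\ge0\qquad(1\le\ell\le m). \tag{6}$$

**Interior values.** Let $-i<\ell\le0$. For each $v$, the set $X=N^{i+\ell-1}[R_v]$ contains $v$ and is contained in $K_v$. So it is nonempty and proper, and (3) applies.

The right side of (3) is at most $0$, because $|Y|\le1$. It equals $-1$ for at least one $v$: take $v\in Y$ if $Y$ meets $V(D)$, and take any $v$ otherwise. Summing over $v$ gives
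$$s(\ell+m)+m\,s(\ell-1)<k\,s(\ell).$$
Since $1+m=k$ and $(\ell+m)+m(\ell-1)=k\ell$, subtracting an affine function from $s$ preserves this inequality. Thus
$$f(\ell+m)+m\,f(\ell-1)<k\,f(\ell)\qquad(-i<\ell\le0). \tag{7}$$

**The contradiction.** Let $\mu$ be the minimum of $f$ on $\{-i,\dots,m\}$. Then $\mu\le f(0)=0$. The minimum is attained at some $\ell$ with $-i<\ell\le0$. Indeed, if $\mu<0$ this follows from (5) and (6), and if $\mu=0$ we take $\ell=0$.

For this $\ell$, both $\ell-1$ and $\ell+m$ lie in $\{-i,\dots,m\}$. The left side of (7) is therefore at least $k\mu$, while the right side equals $k\mu$. This contradiction proves Theorem A. ∎

## 5. Proof of Theorem B

We first show that larger girth allows more vertices to be ignored.

**Proposition 4.** *Let $t\ge1$, let $G$ be a digraph of girth greater than $4t$, and let $Y$ be a set of at most $t$ vertices. Then $G$ has a $(2,Y)$-good vertex.*

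*Proof.* Suppose not. Take $D$ from Lemma 1 with $k=2$, and work in $D$. Replace $Y$ by $Y\cap V(D)$, which does not affect (3).

Put $m=2t$. Let $H$ minimise $\Phi_m$ among all $m$-frames, and take $R$ from Lemma 3 with $i=m$. Let $K$ be the $m$-frame with $K_v=N^m[R_v]$.

Fix $v$, and write
$$X_j=N^j[R_v],\qquad \beta_j=|X_{j+1}|-|X_j|\qquad(j\ge0).$$
Whenever $X_p\ne V(D)$, inequality (3) reads
$$\beta_{p+1}-\beta_p\le|Y\cap(X_{p+2}\setminus X_p)|-1. \tag{8}$$
We claim that
$$\beta_{j+m}\le\beta_j\qquad(0\le j<m), \tag{9}$$
with strict inequality if $|Y\setminus\{v\}|<t$.

For $0\le j<m$, the set $X_j\subseteq K_v$ is nonempty and proper. So $\beta_j\ge1$ by strong connectivity. If $\beta_{j+m}=0$, then (9) holds strictly.

Otherwise $X_{j+m}\ne V(D)$, and we may sum (8) over $p=j,\dots,j+m-1$. Each vertex belongs to at most two of the sets $X_{p+2}\setminus X_p$, and $v$ belongs to none. Hence
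$$\beta_{j+m}-\beta_j\le2\,|Y\setminus\{v\}|-2t.$$
This proves the claim.

Some vertex $v$ satisfies $|Y\setminus\{v\}|<t$: take $v\in Y$, or any $v$ if $Y$ is empty. Summing (9) over $j$ and over all $v$ now gives
$$\Phi_m(K)<\Phi_m(R)\le\Phi_m(H).$$
This contradicts the choice of $H$. ∎

*Proof of Theorem B(i).* Since $g>t$, the digraph $G[Z]$ is acyclic. Order $Z$ as $z_1,\dots,z_t$ so that every arc inside $Z$ goes from a smaller index to a larger one. Then $z_j$ has at most $t-j$ out-neighbours in $Z$, and so at least $j$ outside $Z$. We can therefore choose, in order, distinct vertices $y_j\in N^+(z_j)\setminus Z$. Put $Y=\{y_1,\dots,y_t\}$.

The digraph $G-Z$ has a $(2,Y)$-good vertex $v$. This follows from Theorem A if $t=1$, and from Proposition 4 if $g>4t$. With $S=N_G^+(v)\setminus Z$, we have
$$|N_{G-Z}[S]\setminus Y|\ge2|S|.$$

Let $Z'\subseteq Z$ and $G'=G-Z'$. Then $N_{G'}^+(v)=S\cup T$ for some $T\subseteq Z\setminus Z'$. The set $N_{G'}[S\cup T]$ contains the three pairwise disjoint sets
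$$N_{G-Z}[S]\setminus Y,\qquad T,\qquad\{y_j:z_j\in T\}.$$
So its size is at least $2|S|+2|T|$. As $G'$ is oriented, this set consists exactly of the vertices at distance $1$ or $2$ from $v$. Hence $v$ is a Seymour vertex of $G'$. ∎

*Proof of Theorem B(ii).* Put $t=\min\{\delta^+,\max(1,\lceil g/4\rceil-1)\}$. Then $t=1$ or $g>4t$. Suppose that $G$ has at most $t$ Seymour vertices, and choose a set $Z$ of exactly $t$ vertices containing them all. Part (i), with $Z'=\emptyset$, gives a Seymour vertex outside $Z$, a contradiction. So there are at least $t+1$ Seymour vertices, which is the stated bound. ∎

## 6. Short directed cycles

Corollary C is the case $k=3$ of the following bound.

**Corollary 5.** *If $k\ge2$ and $G$ is an $n$-vertex digraph of girth at least $2k-1$, then*
$$n\ \ge\ 1+k\,\delta^++k\Bigl(1-\bigl(1-\tfrac1k\bigr)^{k-2}\Bigr)\delta^-.$$

*Proof.* Let $v$ satisfy (1). Let $W_j$ be the set of vertices from which $v$ can be reached in at most $j$ steps, and put $w_j=|W_j|-1$.

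Apply Theorem A to $G[W_j]$ with all arcs reversed. It gives a vertex with at most $w_j/k$ in-neighbours in $W_j$. All its other in-neighbours lie in $W_{j+1}\setminus W_j$. Thus
$$w_{j+1}\ge(1-1/k)\,w_j+\delta^-.$$
Since $w_0=0$, induction gives $w_j\ge k\bigl(1-(1-1/k)^j\bigr)\delta^-$.

There is no directed cycle of length at most $2k-2$, so $N^k[v]\cap W_{k-2}=\{v\}$. Therefore $n\ge1+k\delta^++w_{k-2}$. ∎

Corollary C is sharp. The digraph on $\mathbb Z_{4r+1}$ with arcs $x\to x+1,\dots,x+r$ is $r$-regular and has girth $5$.

For girth $7$ and $\delta^+,\delta^-\ge r$, Corollary 5 gives $n\ge 23r/4+1$. The conjectured bound is $6r+1$.

## 7. Sharpness and limitations

**The factor in Theorem A.** Take $n>2kr$, and consider the digraph on $\mathbb Z_n$ with arcs $x\to x+1,\dots,x+r$. Its girth exceeds $2k$, and $d_j(v)=r$ for all $v$ and all $1\le j\le k$. So the factor $k$ is best possible, even for arbitrarily large girth.

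**The form of Theorem A.** Burckel proposed a different generalisation, with conclusion $d_k(v)\ge d_{k-1}(v)$ [10, Conjecture 6.13]. That conclusion can fail for arbitrarily large girth. On $\mathbb Z_n$ with $n\ge13$ and arcs $x\to x+1,\,x+3,\,x+4$, every vertex has $(d_1,d_2,d_3)=(3,5,4)$.

**The girth in Theorem A.** A directed $k$-cycle violates (1). I do not know whether girth at least $k+1$ suffices for (1) when $k\ge3$. If it does for all $k$, the Caccetta–Häggkvist conjecture follows.

**The bound in Theorem B.** Fix $\delta\ge1$ and $g\ge3$. Take disjoint sets $A_1,\dots,A_g$, with all arcs from $A_j$ to $A_{j+1}$ (indices modulo $g$). Each of the following choices has girth $g$ and minimum out-degree $\delta$.

1. Let $A_j$ be independent and of size $\delta+g-j$, for $1\le j\le g$. A vertex of $A_j$ has $d_1=|A_{j+1}|$ and $d_2=|A_{j+2}|$. The Seymour vertices are exactly the $\delta+1$ vertices of $A_{g-1}$.
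2. Let each $A_j$ induce a transitive tournament on $\delta$ vertices. A vertex with $h$ out-neighbours in its own part has $d_1=\delta+h$ and $d_2=\delta$. There are exactly $g$ Seymour vertices.

Let $\sigma(\delta,g)$ be the least number of Seymour vertices in an oriented graph with minimum out-degree $\delta$ and girth $g$. We have shown that
$$\min\{\delta+1,\lceil g/4\rceil\}\ \le\ \sigma(\delta,g)\ \le\ \min\{\delta+1,g\}.$$
In particular, $\sigma(\delta,g)=\delta+1$ whenever $g>4\delta$. I do not claim that the constant $4$ is optimal.

**Large out-degree alone does not give three Seymour vertices.** Let $a\ge4$. Take transitive tournaments $A_0,\dots,A_4$ of orders $a,\ a-1,\ a+3,\ a-3,\ a+1$, with all arcs from $A_j$ to $A_{j+1}\cup A_{j+2}$ (indices modulo $5$). Add two vertices with $z_1\to z_2$. Both send arcs to all of $A_0$ and receive arcs from all of $A_1\cup\dots\cup A_4$. The result is a tournament with minimum out-degree $a$.

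The quantity $|A_{j+1}|+|A_{j+2}|-|A_{j+3}|-|A_{j+4}|$ equals $4$ for $j=0$ and $-1$ otherwise. The vertices $z_1,z_2$ are at distance $2$ from each vertex of $A_0$, and at distance $1$ from each vertex of the other parts. No vertex has a second out-neighbour in its own part. Hence $d_1-d_2\ge4-2$ on $A_0$, and $d_1-d_2\ge-1+2$ on the other parts. Only $z_1$ and $z_2$ can be Seymour vertices.

## Appendix: proof of Theorem 2

This proof is due to Bourneuf, Charbit, Coulomb and Thomassé [2], and is included for completeness.

Write $N=N_F$, $\Phi=\Phi_F$ and $b(X)=|N[X]|-|X|$. Since $N[X\cup X']=N[X]\cup N[X']$ and $N[X\cap X']\subseteq N[X]\cap N[X']$, the function $b$ is submodular:
$$b(X\cap X')+b(X\cup X')\le b(X)+b(X').$$

**(a)** We have $v\in R_v\subseteq H_v$, so only antisymmetry needs proof. Suppose that $u\in N[R_v]$ and $v\in N[R_u]$. Choose $p\in R_v$ with $u\in N[p]$, and $q\in R_u$ with $v\in N[q]$. By the definition of $R$, we have $p\in H_q$ and $q\in H_p$, so $p=q$. Now $p\in H_v$ and $v\in N[p]\subseteq H_p$, so $p=v$. Likewise $q=u$, and hence $u=v$.

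**(b)** Call a pair of distinct vertices $u,v$ *missing* if $u\notin H_v$ and $v\notin H_u$. We use induction on the number of missing pairs.

*Base case.* Suppose that no pair is missing. The number $\Phi(R)$ counts the pairs $(v,y)$ with $y\in N[R_v]\setminus R_v$, and similarly for $\Phi(H)$. Take a pair $(v,y)$ counted by $\Phi(R)$.

* If $y\notin H_v$, then $(v,y)$ is counted by $\Phi(H)$.
* If $y\in H_v$, then $v\notin H_y$. Since $y\notin R_v$, some $u$ satisfies $v\in N[u]$ and $y\notin H_u$. Then $u\in H_y$, so $(y,v)$ is counted by $\Phi(H)$.

By (a), the pairs $(v,y)$ and $(y,v)$ are never both counted by $\Phi(R)$. So this assignment is injective, and $\Phi(R)\le\Phi(H)$.

*Inductive step.* Choose $z$ such that the set $U$ of vertices forming a missing pair with $z$ is nonempty. Consider the extensions $H'\supseteq H$ with $H'_v=H_v$ for $v\notin U$ and $z\in H'_u$ for $u\in U$. One exists, obtained by adding $z$ to each $H_u$ with $u\in U$. Choose such an $H'$ minimising $\Phi$, and let $R'$ be its residual.

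The extension $H'$ is saturated. Indeed, let $H''\supseteq H'$ be an extension. For $v\notin U$, saturation of $H$, applied with only $H_v$ enlarged, gives $b(H''_v)\ge b(H'_v)$. The choice of $H'$ gives $\sum_{u\in U}b(H''_u)\ge\sum_{u\in U}b(H'_u)$.

As $H'$ has fewer missing pairs, induction gives $\Phi(R')\le\Phi(H')$. It remains to prove
$$\Phi(R')-\Phi(R)\ge\Phi(H')-\Phi(H). \tag{10}$$

First we show that
$$R_x\subseteq T\subseteq R'_x\quad\Longrightarrow\quad b(T)\ge b(R_x). \tag{11}$$
If $x\in N[y]$, then $H_y\subseteq T\cup H_y\subseteq H'_y$. So $b(T\cup H_y)\ge b(H_y)$ by saturation, and $b(T\cap H_y)\le b(T)$ by submodularity. Intersecting $T$ successively with all these sets $H_y$ produces $R_x$ and never increases $b$. This proves (11).

Next, for $S\subseteq U$, replacing $H_z$ by $H_z\cup S$ gives an extension. By saturation,
$$|N[S]\setminus N[H_z]|=|S|+b(H_z\cup S)-b(H_z)\ge|S|.$$
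Hall's theorem gives distinct vertices $x_u\in N[u]\setminus N[H_z]$ for $u\in U$.

Fix $u\in U$ and put $x=x_u$. Every $y$ with $x\in N[y]$ lies outside $H_z$. So either $z\in H_y$ or $y\in U$, and in both cases $z\in H'_y$. Hence $z\in R'_x$. Since $x\in N[u]$, we obtain
$$R_x\subseteq R'_x\cap H_u,\qquad H_u\cup\{z\}\subseteq R'_x\cup H_u\subseteq H'_u.$$
Submodularity, (11) and the choice of $H'$ now give
$$b(R'_x)+b(H_u)\ge b(R'_x\cap H_u)+b(R'_x\cup H_u)\ge b(R_x)+b(H'_u).$$
That is, $b(R'_{x_u})-b(R_{x_u})\ge b(H'_u)-b(H_u)$.

Sum this over $u\in U$. The vertices $x_u$ are distinct, and by (11) every other difference $b(R'_x)-b(R_x)$ is nonnegative. This proves (10). ∎
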